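\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cor}{cor}

\title{\bf Spitzer's Test for Fractional Brownian Motion and Other Gaussian Fields in the Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Fractional Brownian motion in $\R^d$ with Hurst index $1/d$ comes back arbitrarily close to the origin but never hits it. For $d=2$, Spitzer's integral test says how close it comes. We prove that the same test holds for every $d\ge2$, and more generally for a class of anisotropic Gaussian fields in their critical dimension. The main step is an exact asymptotic formula for the probability of hitting a small ball. The formula is the one known for planar Brownian motion and contains no constant that depends on the field. Multiparameter fractional Brownian motion and the random string in $\R^6$ are special cases.

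\section{Introduction}

Let $\boldsymbol W$ be a planar Brownian motion started at the origin. For a nonincreasing function $h:(0,\infty)\to(0,1)$ put
\begin{equation}\label{Ih}
I(h)=\int_1^\infty\frac{dx}{x\,|\ln h(x)|}.
\end{equation}
Spitzer \cite{Spi} proved that
\begin{equation}\label{spitzer}
\PP\big(|\boldsymbol W(t)|\le t^{1/2}h(t)\ \text{ for arbitrarily large } t\big)=0\ \text{ or }\ 1
\end{equation}
according as $I(h)$ is finite or infinite. Behind this test is the estimate
\begin{equation}\label{spitzer2}
\PP\Big(\min_{T_1\le t\le T_2}|\boldsymbol W(t)|\le\varepsilon\Big)\sim\frac{\ln(T_2/T_1)}{2\ln(1/\varepsilon)},\qquad \varepsilon\to0 .
\end{equation}
The test \eqref{spitzer} is the critical counterpart of the test of Dvoretzky and Erd\H{o}s \cite{DE} for dimensions three and higher. It was extended to the Cauchy process in \cite{TW}, and to symmetric Markov processes satisfying heat kernel estimates in \cite{SW}.

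The same question arises for fractional Brownian motion (fBm) in $\R^d$ with Hurst index $H$. If $Hd<1$, the process hits points. If $Hd>1$, it is transient, and its lower functions were studied by K\^ono \cite{Kono75}. In the remaining case $Hd=1$ we know of no integral test for any $d\ge3$.

The missing ingredient is an upper bound of the precision of \eqref{spitzer2}. The standard estimates for Gaussian fields \cite{BLX} bound hitting probabilities from below by a capacity and from above by a Hausdorff measure. For a ball of radius $\varepsilon$ in the critical dimension, the lower bound is $c/\ln(1/\varepsilon)$ and the upper bound is trivial. Matching capacity bounds hold for the Brownian sheet \cite{KS}, where the proof uses its Markov structure. Points are known to be polar in the critical dimension, by the covering method of Talagrand \cite{Tal} as developed by Dalang, Mueller and Xiao \cite{DMX}. For the random string in $\R^6$, polarity and recurrence are due to Mueller and Tribe \cite{MT}. These results show that the hitting probability tends to zero, but do not give its order. Limit theorems for the occupation time of critical fBm were proved in \cite{Kono96,KK}. They do not control the visits that contribute a negligible part of the occupation time.

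In this paper we prove both \eqref{spitzer} and \eqref{spitzer2} for Gaussian fields with stationary increments that are self-similar, possibly with a different index in each direction, and nondeterministic in one direction. For fBm with $H=1/d$, the only change in \eqref{spitzer2} is that $2$ is replaced by $d$.

We use the first entrance decomposition, as is done for planar random walk in \cite{DE}. Without the Markov property, the expected number of returns after a visit to the ball depends on the entire past. However, it is a sum over about $\ln(1/\varepsilon)$ weakly correlated scales, so it is sharply concentrated. In the critical dimension the expected number of visits is so small that a union bound removes every visit with an atypical past. Thus the law of the past at the first visit never has to be analysed. Separating good points from rare bad points by looking at many scales is an idea of Talagrand \cite{Tal}; here it is applied to predictions rather than to oscillations.

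Section 2 contains the main theorems and two examples. In Section 3 we derive two limit laws and comment on the scope of the results. The proofs are in Section 4, except for two elementary lemmas, which are proved in the Appendix.

\section{Main Results}

Fix $N\ge1$ and $H_1,\dots,H_N\in(0,1)$. For $t\in\R^N$ and $c>0$ write
\[
\rho(t)=\max_{1\le j\le N}|t_j|^{H_j},\qquad D_ct=\big(c^{1/H_1}t_1,\dots,c^{1/H_N}t_N\big).
\]
Then $\rho(s-t)$ is a metric and $\rho(D_ct)=c\rho(t)$. We denote the standard basis by $e_1,\dots,e_N$ and the Euclidean norm by $|\cdot|$. For $0<x\le y$ define the half-annulus
\[
A(x,y)=\{t\in\R^N:\ t_1\ge0,\ x\le\rho(t)\le y\}.
\]
Let $\{X(t),t\in\R^N\}$ be a real centered Gaussian field on a complete probability space, with continuous paths and $X(0)=0$. Put $\sigma^2(t)=\E X^2(t)$. We impose two conditions.

\medskip
\noindent\textbf{Condition A}: $X$ has stationary increments, $\sigma(t)>0$ for $t\ne0$, and $\sigma(D_ct)=c\,\sigma(t)$ for all $c>0$ and $t\in\R^N$.

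\smallskip
\noindent\textbf{Condition B}: $\kappa^2:=\Var\big(X(e_1)\mid X(t),\ t_1\le0\big)>0$.

\medskip
Under Condition A, the ratio $\sigma/\rho$ is bounded above and below by positive constants, and the fields $c^{-1}X(D_c\,\cdot)$ and $X(-\,\cdot)$ have the law of $X$. Throughout, $\X=(X_1,\dots,X_d)$ consists of independent copies of $X$, and the dimension is critical:
\begin{equation}\label{crit}
d=\frac1{H_1}+\dots+\frac1{H_N}.
\end{equation}

We start with the hitting probability.

\begin{theo}\label{T1}
Assume Conditions A and B and \eqref{crit}, and fix $r_0\in(0,1)$. Then, as $\varepsilon\to0$,
\begin{equation}\label{hit}
\PP\Big(\min_{t\in A(r,1)}|\X(t)|\le\varepsilon\Big)=(1+o(1))\,\frac{\ln r}{\ln\varepsilon}
\end{equation}
uniformly in $r\in[\varepsilon,r_0]$.
\end{theo}

\begin{remark}
The right-hand side of \eqref{hit} depends neither on the shape of $\sigma$ nor on $\kappa$. In particular, no constant of Pickands type appears. For fixed $r$ the theorem describes a rare event. For $r=\varepsilon^x$ with $0<x<1$, it says that the hitting probability tends to $x$.
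\end{remark}

The integral test reads as follows.

\begin{theo}\label{T2}
Assume Conditions A and B and \eqref{crit}. Let $\nu$ be a continuous function on $\R^N$ such that $\nu/\rho$ is bounded above and below by positive constants on $\R^N\setminus\{0\}$. Let $h:(0,\infty)\to(0,1)$ be nonincreasing. Then each of the events
\begin{align*}
&\big\{|\X(t)|\le\nu(t)\,h(\nu(t))\ \text{ along some sequence with }|t|\to\infty\big\},\\
&\big\{|\X(t)|\le\nu(t)\,h(1/\nu(t))\ \text{ along some sequence with }t\to0,\ t\ne0\big\}
\end{align*}
has probability $0$ if $I(h)<\infty$ and probability $1$ if $I(h)=\infty$. In the latter case the sequences can be chosen so that $t_1>0$ and $t_1^{H_1}\ge\rho(t)/2$.
\end{theo}

The $N$-parameter fBm corresponds to $\sigma(t)=|t|^H$. The case $N=1$, $d=2$ of the next corollary is Spitzer's theorem.

\begin{korr}\label{C1}
Let $d>N$, and let $\boldsymbol B$ be the $N$-parameter fBm in $\R^d$ with $H=N/d$. For nonincreasing $h:(0,\infty)\to(0,1)$,
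\[
\PP\big(|\boldsymbol B(t)|\le|t|^Hh(|t|)\ \text{ for arbitrarily large }|t|\big)=0\ \text{ or }\ 1
\]
according as $I(h)<\infty$ or $I(h)=\infty$. The same holds for arbitrarily small $|t|>0$, with $h(1/|t|)$ in place of $h(|t|)$. If $N=1$ and $c>1$ is fixed, then
\begin{equation}\label{fbmhit}
\PP\Big(\min_{T_1\le t\le T_2}|\boldsymbol B(t)|\le\varepsilon\Big)\sim\frac{\ln(T_2/T_1)}{\ln(T_2/\varepsilon^d)}
\end{equation}
as $T_2/\varepsilon^d\to\infty$, uniformly in $\varepsilon^d\le T_1\le T_2/c$.
\end{korr}

For instance, let $\beta>0$. Almost surely, the inequality
$|\boldsymbol B(t)|\le\exp\{-\ln|t|\,(\ln\ln|t|)^\beta\}$
holds for arbitrarily large $|t|$ if $\beta\le1$, and fails for all large $|t|$ if $\beta>1$.

Our second example is the stationary pinned string of \cite{MT}, which solves the heat equation driven by a space-time white noise $\mathcal W$. Let $G_t(x)$ be the heat kernel on $\R$, with $G_t=0$ for $t\le0$. The coordinates of the string are independent copies of
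\begin{equation}\label{string}
X(t,x)=\int_{\R^2}\big(G_{t-s}(x-y)-G_{-s}(-y)\big)\,\mathcal W(ds\,dy).
\end{equation}
The recurrence in dimension six proved in \cite{MT} has the following exact rate.

\begin{korr}\label{C2}
Let $\X(t,x)$, $t\ge0$, $x\in\R$, be the stationary pinned string in $\R^6$, and let $h:(0,\infty)\to(0,1)$ be nonincreasing. Consider the set of points $(t,x)\neq(0,0)$ at which
\[
|\X(t,x)|\le(t+x^2)^{1/4}\,h(t+x^2).
\]
If $I(h)<\infty$, this set is almost surely bounded. If $I(h)=\infty$, it almost surely contains points with arbitrarily large $t$.
\end{korr}

\section{Further Results and Discussions}

Since Theorem \ref{T1} is uniform in $r$, it also yields limit laws. For $R>1$ define
\[
L_R=\max\{\rho(t):\ t_1\ge0,\ \rho(t)\le R,\ |\X(t)|\le1\},\qquad m_R=\min_{t\in A(1,R)}|\X(t)|.
\]
When $N=1$, these variables record the last visit to the unit ball and the closest approach to the origin.

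\begin{korr}\label{C3}
Assume Conditions A and B and \eqref{crit}. As $R\to\infty$, the ratio $\ln L_R/\ln R$ converges in distribution to the uniform law on $(0,1)$, and
\[
\PP(m_R\le R^{-y})\to\frac1{1+y},\qquad y\ge0.
\]
\end{korr}

These are the logarithmic laws familiar from planar random walk; compare \cite{ET}.

\begin{remark}
We use exact self-similarity throughout, so variances with a slowly varying correction are not covered. Condition B enters only through Theorem \ref{T1}. It is not needed for the case $I(h)=\infty$ of Theorem \ref{T2}, and we do not know whether it can be dropped in the other case.
\end{remark}

\section{Proofs}

The letters $c,C$ stand for positive constants that depend only on the field and on $r_0$, and may change between occurrences. Dependence on the parameter $\theta$ introduced below is shown by a subscript. For $u,v\ne0$ let $\cor(u,v)$ be the correlation of $X(u)$ and $X(v)$.

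\begin{lem}\label{Lcov}
Assume Condition A. There is $\gamma>0$ such that, whenever $0<\rho(u)\le\rho(v)$,
\begin{align}
|\cor(u,v)|&\le C\big(\rho(u)/\rho(v)\big)^\gamma,\label{cov1}\\
\det\Cov\big(X(u),X(v)\big)&\ge c\,\sigma^2(u)\,\sigma^2(v-u).\label{cov2}
\end{align}
\end{lem}

For small $\varepsilon>0$ we work on a grid. Put
\[
n=\ln(1/\varepsilon),\qquad \delta=\varepsilon/n,\qquad \Gamma=D_\delta\Z^N,\qquad
w(u)=\delta^d\sigma(u)^{-d}\quad(u\in\Gamma\setminus\{0\}).
\]
By \eqref{crit}, a cell of $\Gamma$ has volume $\delta^d$. For $\theta\in[0,1)$ define
\[
V_\theta=\{u:\ u_1\ge0,\ u_1^{H_1}\ge\theta\rho(u)\},\qquad
\Theta_\theta=\int_{V_\theta\cap A(1,e)}\sigma(u)^{-d}\,du,\qquad \Theta=\Theta_0 .
\]
The sets $V_\theta$ are invariant under the dilations $D_c$. Moreover $0<\Theta_\theta<\infty$, and $\Theta_\theta\uparrow\Theta$ as $\theta\downarrow0$.

\begin{lem}\label{Lsum}
Assume Condition A and \eqref{crit}.

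\noindent(i) For all $x>0$, the sum of $w(u)$ over $u\in\Gamma$ with $x\le\rho(u)\le ex$ is at most $C$.

\noindent(ii) For fixed $\theta\in[0,1)$, as $\varepsilon\to0$, uniformly in $y\ge x\ge\varepsilon$,
\[
\sum_{u\in\Gamma\cap V_\theta\cap A(x,y)}w(u)=\Theta_\theta\ln(y/x)+o\big(1+\ln(y/x)\big).
\]

\noindent(iii) For $t\in\Gamma\setminus\{0\}$, the sum of $w(s)$ over $s\in\Gamma$ with $0\le s_1\le t_1$ and $\rho(s)\ge\rho(t)$ is at most $C$.
\end{lem}

Both lemmas are proved in the Appendix.

Let $a\in\{\varepsilon,2\varepsilon\}$, let $v_d$ be the volume of the unit ball of $\R^d$, and set
\[
J_s=\one\{|\X(s)|\le a\},\qquad b=(2\pi)^{-d/2}v_d\,(a/\delta)^d .
\]
Thus $b$ is a constant multiple of $n^d$. For $s\in\Gamma\cap A(\varepsilon n/2,2)$ we have $a/\sigma(s)\le C/n$. Hence, uniformly in such $s$,
\begin{equation}\label{one}
\PP(J_s=1)=(1+o(1))\,b\,w(s).
\end{equation}
Fix $\theta\in(0,1)$. For the same $s$, let $\mathcal F_s$ be the $\sigma$-field generated by $\{\X(t):t_1\le s_1\}$, and define
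\[
U_s=\Big\{u\in\Gamma\cap V_\theta\cap A(\varepsilon n,1/n):\ \frac{\rho(u)}{\rho(s)}\notin\Big(\frac1n,\,n\Big)\Big\},
\qquad Y_s=\sum_{u\in U_s}\E(J_{s+u}\mid\mathcal F_s).
\]
By Lemma \ref{Lsum}(i), the restriction on $\rho(u)/\rho(s)$ removes a total weight $O(\ln n)$. So Lemma \ref{Lsum}(ii) gives, uniformly in $s$,
\begin{equation}\label{Usum}
\sum_{u\in U_s}w(u)=n\,(\Theta_\theta+o(1)).
\end{equation}
The next lemma replaces the Markov property. It says that the predicted number of returns $Y_s$ is nearly deterministic.

\begin{lem}\label{Lkey}
Let $\theta\in(0,1)$ be fixed and let $\varepsilon$ be small. For every $s\in\Gamma\cap A(\varepsilon n/2,2)$ we have $Y_s\le C_\theta bn$. Moreover, there is an event $\mathcal B_s$, independent of $\X(s)$, such that $\PP(\mathcal B_s)\le2e^{-c_\theta\sqrt n}$ and
\[
Y_s=bn\,(\Theta_\theta+o(1))\qquad\text{on }\{J_s=1\}\setminus\mathcal B_s .
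\]
The term $o(1)$ is bounded by a nonrandom quantity that does not depend on $s$ and tends to $0$.
\end{lem}

\noindent\textbf{Proof.}
\emph{Step 1: decomposition of the increments.}
Let $\mathcal H_s$ be the closed linear span in $L^2$ of $\{X(t):t_1\le s_1\}$. Fix $u\in U_s$ and put $s'=s+u-u_1e_1$, so that $s_1'=s_1$. Since $s_1\ge0$, the half-space $\{t_1\le s_1\}$ contains the origin. Therefore $\mathcal H_s$ is also spanned by the increments $X(s'+t)-X(s')$ with $t_1\le0$. Stationarity of the increments, scaling and Condition B show that the distance from $X(s+u)$ to $\mathcal H_s$ equals
\[
\varsigma(u):=\kappa u_1^{H_1}\ge\kappa\theta\rho(u)\ge c_\theta\,\sigma(u).
\]
Let $\Pi$ be the orthogonal projection onto the orthogonal complement of $X(s)$ in $\mathcal H_s$. Write $\Delta(u)=X(s+u)-X(s)$ and $M(u)=\Pi\Delta(u)$. We obtain the orthogonal decomposition
\begin{equation}\label{dec}
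\Delta(u)=\varrho(u)\frac{\sigma(u)}{\sigma(s)}X(s)+M(u)+\varsigma(u)\xi(u).
\end{equation}
Here $\xi(u)$ is standard normal and independent of $\mathcal H_s$, and $\varrho(u)=-\cor(-s,u)$ is the correlation of $\Delta(u)$ and $X(s)$. By \eqref{cov1} and the definition of $U_s$, we have $|\varrho(u)|\le Cn^{-\gamma}$. We apply \eqref{dec} to each coordinate of $\X$ and write $\boldsymbol M(u)$ for the vector of middle terms.

\emph{Step 2: reduction to a function of $\boldsymbol M$.}
Put $\psi(z)=e^{-|z|^2/2}$, which is $1$-Lipschitz on $\R^d$, and
\[
\omega(u)=\delta^d\varsigma(u)^{-d}\le C_\theta w(u),\qquad
Z_s=\sum_{u\in U_s}\omega(u)\,\psi\big(\boldsymbol M(u)/\varsigma(u)\big).
\]
Then $Z_s$ is independent of $\X(s)$, and $\sum_{u\in U_s}\omega(u)\le C_\theta n$. By \eqref{dec}, $\E(J_{s+u}\mid\mathcal F_s)$ is $b\,\omega(u)$ times the average over the ball $|x|\le a$ of
\[
\psi\Big(\frac{\boldsymbol M(u)+\X(s)-x}{\varsigma(u)}+\varrho(u)\frac{\sigma(u)}{\varsigma(u)}\,\frac{\X(s)}{\sigma(s)}\Big).
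\]
Since $\psi\le1$, this gives $Y_s\le C_\theta bn$. On $\{J_s=1\}$ the argument of $\psi$ differs from $\boldsymbol M(u)/\varsigma(u)$ by at most $2a/\varsigma(u)+C_\theta a/\sigma(s)\le C_\theta/n$. Hence
\begin{equation}\label{YZ}
|Y_s-bZ_s|\le C_\theta b\qquad\text{on }\{J_s=1\}.
\end{equation}
By \eqref{dec}, $\varsigma^2(u)+\Var M(u)=\sigma^2(u)(1-\varrho^2(u))$. A Gaussian integral and \eqref{Usum} now yield
\begin{equation}\label{EZ}
\E Z_s=\sum_{u\in U_s}\frac{\delta^d}{(\varsigma^2(u)+\Var M(u))^{d/2}}
=\sum_{u\in U_s}\frac{w(u)}{(1-\varrho^2(u))^{d/2}}=n\,(\Theta_\theta+o(1)).
\end{equation}

\emph{Step 3: concentration.}
Choose vectors $f_u$, $u\in U_s$, in a Euclidean space with
$\langle f_u,f_v\rangle=\E[M(u)M(v)]/(\varsigma(u)\varsigma(v))$.
Then $Z_s$ has the law of
\[
F(g)=\sum_{u\in U_s}\omega(u)\,\psi\big(\langle g_1,f_u\rangle,\dots,\langle g_d,f_u\rangle\big),
\]
where $g=(g_1,\dots,g_d)$ is a standard Gaussian vector.

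Let $\Lambda$ be the largest eigenvalue of $\sum_u\omega(u)f_uf_u^\top$. It is also the largest eigenvalue of the Gram matrix $\big(\sqrt{\omega(u)\omega(v)}\langle f_u,f_v\rangle\big)_{u,v}$. Because $\Pi$ is an orthogonal projection that does not depend on $u$, this matrix is dominated in the positive semidefinite order by $\big(\sqrt{\omega(u)\omega(v)}K_{uv}\big)_{u,v}$, where
\[
K_{uv}=\frac{\E[\Delta(u)\Delta(v)]}{\varsigma(u)\varsigma(v)},\qquad |K_{uv}|\le C_\theta|\cor(u,v)|.
\]
The latter matrix is similar to $(\omega(v)K_{uv})_{u,v}$, whose eigenvalues are bounded by its largest absolute row sum. We group the points $v$ by the integer part of $\ln(\rho(v)/\rho(u))$. Then \eqref{cov1} and Lemma \ref{Lsum}(i) give
\[
\Lambda\le C_\theta\max_{u\in U_s}\sum_{v\in U_s}w(v)|\cor(u,v)|\le C_\theta\sum_{j\in\Z}e^{-\gamma|j|}\le C_\theta .
\]
By the Cauchy--Schwarz inequality,
\[
|F(g)-F(g')|^2\le\Big(\sum_u\omega(u)\Big)\sum_{i=1}^d\sum_u\omega(u)\langle g_i-g_i',f_u\rangle^2\le C_\theta n\,|g-g'|^2 .
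\]
An $L$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $x$ with probability at most $2e^{-x^2/(2L^2)}$; see \cite{Led}. So the event
$\mathcal B_s=\{|Z_s-\E Z_s|>n^{3/4}\}$
has probability at most $2e^{-c_\theta\sqrt n}$. Together with \eqref{YZ} and \eqref{EZ}, this proves the lemma. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{T1}.}
Denote the probability in \eqref{hit} by $P(r,\varepsilon)$. It is enough to treat $r\in[\varepsilon n,r_0]$. Indeed, for $r\in[\varepsilon,\varepsilon n]$ the ratio $\ln r/\ln\varepsilon$ tends to $1$ uniformly, and $P(\varepsilon n,\varepsilon)\le P(r,\varepsilon)\le1$.

Put $\lambda=\ln(1/r)$, so that $\ln(1/r_0)\le\lambda\le n$. We must show that $P(r,\varepsilon)=(1+o(1))\lambda/n$. All error terms below are uniform in $r$. Fix $\theta\in(0,1)$ and let
\[
S'=\Gamma\cap A\big((1-2/n)r,\ 1+2/n\big).
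\]
By \eqref{one} and Lemma \ref{Lsum}(ii), every set $S$ with $\Gamma\cap A(r,1)\subset S\subset S'$ satisfies
\begin{equation}\label{first}
\sum_{s\in S}w(s)=(1+o(1))\,\Theta\lambda,\qquad \sum_{s\in S}\E J_s=(1+o(1))\,b\,\Theta\lambda .
\end{equation}
Since $b\lambda\le Cn^{d+1}$, Lemma \ref{Lkey} gives
\begin{equation}\label{bad}
\sum_{s\in S'}\PP\big(\{J_s=1\}\cap\mathcal B_s\big)\le Cn^{d+1}e^{-c_\theta\sqrt n}=o(1/n).
\end{equation}
We fix a total order $\prec$ on $S'$ along which the first coordinate is nondecreasing.

\medskip
\emph{Upper bound.}
Take $a=2\varepsilon$ and $S=\Gamma\cap A(r-\delta,1+\delta)$. As $\delta\le r/n^2$, we have $S\subset S'$. Rounding coordinates down shows that each $t\in A(r,1)$ satisfies $\rho(t-s)\le\delta$ for some $s\in S$. The supremum of $|\X|$ over $\{\rho\le1\}$ has a Gaussian tail \cite{Led}. By scaling,
\[
\PP\Big(\max_{s\in S}\ \sup_{\rho(t-s)\le\delta}|\X(t)-\X(s)|>\varepsilon\Big)
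\le C\delta^{-d}\,\PP\Big(\sup_{\rho(t)\le1}|\X(t)|>n\Big)\le C(ne^n)^de^{-cn^2}.
\]
Therefore $P(r,\varepsilon)\le q+o(1/n)$, where $q=\PP(J_s=1\text{ for some }s\in S)$.

We claim that $s+U_s\subset S'$ for $s\in S$. Let $u\in U_s$. Clearly $s_1+u_1\ge0$ and $\rho(s+u)\le1+2/n$. If $\rho(u)\le\rho(s)/n$, then
$\rho(s+u)\ge(1-1/n)(r-\delta)\ge(1-2/n)r$.
If $\rho(u)\ge n\rho(s)$, then $\rho(s+u)\ge u_1^{H_1}\ge\theta n\rho(s)\ge r$ for large $n$. This proves the claim.

Let $\tau$ be the first $s\in S$ with $J_s=1$, if there is one. Then $\{\tau=s\}\in\mathcal F_s$, and
\[
\sum_{t\in S'}J_t\ge\sum_{s\in S}\one\{\tau=s\}\sum_{u\in U_s}J_{s+u}.
\]
Taking expectations and using \eqref{first}, Lemma \ref{Lkey} and \eqref{bad}, we find
\[
(1+o(1))\,b\,\Theta\lambda\ \ge\ \sum_{s\in S}\E\big[\one\{\tau=s\}Y_s\big]\ \ge\ bn\,(\Theta_\theta+o(1))\,\big(q-o(1/n)\big).
\]
Hence $nP(r,\varepsilon)/\lambda\le\Theta/\Theta_\theta+o(1)$. Letting $\theta\downarrow0$ gives the upper bound.

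\medskip
\emph{Lower bound.}
Now we must also bound the returns whose displacement lies outside $U_s$. To do so we thin the visits at random. Take $a=\varepsilon$ and $S=\Gamma\cap A(r,1)$. Fix $L\ge1$ and put $p=L/(bn)$, which is less than $1$ for small $\varepsilon$. Let $\zeta_s$, $s\in S$, be independent Bernoulli variables with mean $p$, independent of $\X$. Redefine $\tau$ as the first $s\in S$ with $J_s\zeta_s=1$, and $q$ as the probability that $\tau$ exists. Then $q\le P(r,\varepsilon)$.

Let $\mathcal E_s$ be the event that $J_t\zeta_t=0$ for all $t\in S$ with $t\prec s$. Separating the visits up to $\tau$ from the later ones gives the identity
\[
\sum_{s\in S}J_s=\sum_{s\in S}J_s\one_{\mathcal E_s}+\sum_{s\in S}\one\{\tau=s\}\sum_{t\in S,\ t\succ s}J_t .
\]
Since $\PP(\tau=s)=p\,\E[J_s\one_{\mathcal E_s}]$, the first sum on the right has mean $q/p$. In the second sum, for the terms with $t-s\in U_s$ we condition on $\mathcal F_s$ and on the variables $\zeta$. For the other terms we use $\one\{\tau=s\}\le J_s\zeta_s$. This yields
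\begin{equation}\label{low}
(1+o(1))\,b\,\Theta\lambda\ \le\ \frac qp+\sum_{s\in S}\E\big[\one\{\tau=s\}Y_s\big]+p\,\Sigma,
\qquad \Sigma=\sum_{\substack{s,t\in S,\ s\prec t\\ t-s\notin U_s}}\E[J_sJ_t].
\end{equation}
By Lemma \ref{Lkey} and \eqref{bad}, the middle term is at most $q\,bn\,(\Theta+o(1))+o(b)$.

To estimate $\Sigma$, we bound the density of $(\X(s),\X(t))$ by its value at the origin. By \eqref{cov2}, for distinct $s,t\in S$,
\[
\E[J_sJ_t]\le Cb^2\,w(t-s)\max\{w(s),w(t)\}.
\]
Consider first the pairs in $\Sigma$ with $\rho(t)<\rho(s)/2$. For these $\rho(t-s)\ge\rho(s)/2$, so $\E[J_sJ_t]\le Cb^2w(s)w(t)$. They also satisfy $0\le s_1\le t_1$. By Lemma \ref{Lsum}(iii) and \eqref{first}, their total contribution is at most $Cb^2\lambda$.

For the remaining pairs, $\E[J_sJ_t]\le Cb^2w(s)w(t-s)$, and $t-s$ belongs to $(\Gamma\cap A(\delta,2))\setminus U_s$. By Lemma \ref{Lsum}(i) and (ii), the set $\Gamma\cap A(\delta,2)$ has total weight $n(\Theta+o(1))$. Subtracting \eqref{Usum} and summing over $s$, we arrive at
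\[
\Sigma\le Cb^2\lambda n\,\big(\Theta-\Theta_\theta+o(1)\big),
\]
where $C$ depends neither on $\theta$ nor on $L$. We insert these bounds in \eqref{low} and divide by $b\lambda$:
\[
\Theta-CL(\Theta-\Theta_\theta)-o(1)\ \le\ \frac{nP(r,\varepsilon)}{\lambda}\Big(\frac1L+\Theta+o(1)\Big).
\]
Letting first $\varepsilon\to0$, then $\theta\downarrow0$, and finally $L\to\infty$ gives the lower bound. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
We use the classical division into blocks of equal logarithmic size. The upper sign in $\pm$ refers to $|t|\to\infty$, and the lower sign to $t\to0$. Let $K=A(1/e,1)$, and choose an integer $m\ge1$ such that
\[
e^{-m}\le x^{-1}\nu(D_xt)\le e^m\qquad\text{for all }t\in K,\ x>0 .
\]
For $k\ge1$ the field $\X^{(k)}(t)=e^{\mp k}\X(D_{e^{\pm k}}t)$ has the law of $\X$. Let $t\in K$. Since $h$ is nonincreasing, the inequality of the theorem at the point $D_{e^{\pm k}}t$ implies
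\begin{equation}\label{nec}
|\X^{(k)}(t)|\le e^mh(e^{k-m}),
\end{equation}
and is implied by
\begin{equation}\label{suf}
|\X^{(k)}(t)|\le\varepsilon_k:=e^{-m}h(e^{k+m}).
\end{equation}
By monotonicity again, $I(h)<\infty$ if and only if $\sum_k1/|\ln h(e^k)|<\infty$.

\medskip
\emph{The case $I(h)<\infty$.}
Here $h(x)\to0$ as $x\to\infty$. By Theorem \ref{T1} with $r=1/e$, for large $k$ the probability that \eqref{nec} holds for some $t\in K$ is at most $2/|\ln h(e^{k-m})|$. These probabilities are summable. By the Borel--Cantelli lemma, there is almost surely no sequence of the stated kind in the half-space $\{t_1\ge0\}$. The other half-space is covered because $\X(-\,\cdot)$ has the law of $\X$.

\medskip
\emph{The case $I(h)=\infty$.}
Put $p_k=1/\ln(1/\varepsilon_k)$. Then $p_k\le1$ and $\sum_kp_k=\infty$. The set $K^*=K\cap V_{1/2}$ has positive volume. Define
\[
Q_k=\int_{K^*}\one\{|\X^{(k)}(t)|\le\varepsilon_k\}\,dt,\qquad \ell_k=p_k\,\frac{Q_k}{\E Q_k}.
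\]
We have $\E Q_k\ge c\varepsilon_k^d$. The set $\{\rho\le x\}$ has volume $2^Nx^d$, so \eqref{cov2} gives
\[
\E Q_k^2\le C\int_{K^*}\!\int_{K^*}\min\big\{\varepsilon_k^d,\ \varepsilon_k^{2d}\rho(t-s)^{-d}\big\}\,ds\,dt\le C\varepsilon_k^{2d}/p_k .
\]
Thus $\E\ell_k=p_k$ and $\E\ell_k^2\le Cp_k$. In particular, $\Cov(\ell_k,\ell_l)\le C(p_k+p_l)$ for all $k,l$.

For distant indices we need a better bound. Let $s,t\in K^*$, and let $\varrho$ be the correlation between corresponding coordinates of $\X^{(k)}(s)$ and $\X^{(l)}(t)$. By \eqref{cov1}, $|\varrho|\le Ce^{-\gamma|k-l|}$, which is at most $1/2$ once $|k-l|\ge k_0$. An isotropic Gaussian law gives the largest mass to a ball of given radius when the ball is centered at its mean. Hence
\[
\PP\big(|\X^{(l)}(t)|\le\varepsilon_l\mid\X^{(k)}(s)\big)
\le\PP\big(\sqrt{1-\varrho^2}\,|\X(t)|\le\varepsilon_l\big)
\le(1-\varrho^2)^{-d/2}\,\PP\big(|\X(t)|\le\varepsilon_l\big).
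\]
Integrating over $s$ and $t$, we get $\Cov(\ell_k,\ell_l)\le Ce^{-2\gamma|k-l|}p_kp_l$ for $|k-l|\ge k_0$. Combining the two covariance bounds,
\[
\Var\Big(\sum_{k\le j}\ell_k\Big)\le C\sum_{k\le j}p_k .
\]
By Chebyshev's inequality, $\sum_{k\le j}\ell_k\to\infty$ in probability. The sums are nondecreasing, so the convergence is almost sure. Each $\ell_k$ is finite, and therefore infinitely many of them are positive. For every such $k$, \eqref{suf} holds at some $t\in K^*$. The points $D_{e^{\pm k}}t$ lie in $V_{1/2}$ and form the required sequence. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Corollary \ref{C1}.}
Condition A and \eqref{crit} hold with $H_j=H$ for all $j$. Pitt \cite[Lemma 7.1]{Pitt} proved that real fBm satisfies
\[
\Var\big(X(t)\mid X(s),\ |s-t|\ge x\big)\ge c\,x^{2H},\qquad 0<x\le|t| .
\]
Taking $t=e_1$ and $x=1$ gives Condition B. We apply Theorem \ref{T2} with $\nu(t)=|t|^H$ to the function $x\mapsto h(x^{1/H})$, whose integral \eqref{Ih} equals $H\,I(h)$. For $N=1$, scaling shows that the probability in \eqref{fbmhit} equals $P\big((T_1/T_2)^H,\ \varepsilon T_2^{-H}\big)$. Since $H=1/d$, Theorem \ref{T1} gives \eqref{fbmhit}. \hfill$\Box$

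\bigskip
\noindent\textbf{Proof of Corollary \ref{C2}.}
Formula \eqref{string} defines a field on $\R^2$ with stationary increments. The scaling of the heat kernel gives Condition A with $H_1=1/4$ and $H_2=1/2$, so \eqref{crit} reads $d=6$. The variables $X(t,x)$ with $t\le0$ depend only on the noise up to time $0$. Consequently
\[
\kappa^2\ge\int_0^1\!\!\int_\R G_{1-s}^2(y)\,dy\,ds>0 .
\]
It remains to apply Theorem \ref{T2} with $\nu(t,x)=(|t|+x^2)^{1/4}$ to the function $y\mapsto h(y^4)$. The last assertion of that theorem ensures that $t\to\infty$ along the sequence. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Corollary \ref{C3}.}
For $x\in(0,1)$ and $y\ge0$, scaling gives
\[
\PP(L_R\ge R^x)=P(R^{x-1},R^{-1}),\qquad \PP(m_R\le R^{-y})=P(R^{-1},R^{-1-y}).
\]
By Theorem \ref{T1}, these probabilities tend to $1-x$ and $1/(1+y)$, respectively. \hfill$\Box$

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{Lcov}.}
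We use the spectral representation of Yaglom \cite{Yag}. If a real centered field is continuous in mean square, vanishes at the origin and has stationary increments, then
\[
\E[X(u)X(v)]=\int\big(e^{i\langle u,\xi\rangle}-1\big)\big(e^{-i\langle v,\xi\rangle}-1\big)\,\mu(d\xi)+\langle u,Tv\rangle
\]
for a symmetric measure $\mu$ on $\R^N\setminus\{0\}$ and a positive semidefinite matrix $T$. In our case $T_{jj}x^2\le\sigma^2(xe_j)=\sigma^2(e_j)x^{2H_j}$ for all $x>0$. Since $H_j<1$, this forces $T=0$.

Averaging $\sigma^2(ye_j)$ over $y\in[0,x]$ and using $1-\sin z/z\ge c\min\{1,z^2\}$, we obtain
\[
\int\min\{1,x^2\xi_j^2\}\,\mu(d\xi)\le Cx^{2H_j},\qquad x>0 .
\]
Let $0<\rho(u)\le\rho(v)$. Put $z=\sqrt{\rho(u)\rho(v)}$, $\bar H=\max_jH_j$ and
$\Omega=\{\xi:|\xi_j|\le z^{-1/H_j}\text{ for all }j\}$.
The last display with $x=z^{1/H_j}$ gives
\[
\mu(\Omega^c)\le Cz^2,\qquad
\int_\Omega\langle u,\xi\rangle^2\mu(d\xi)\le Cz^2\sum_{j=1}^N\Big(\frac{\rho(u)}z\Big)^{2/H_j}\le Cz^2\Big(\frac{\rho(u)}z\Big)^{2/\bar H}.
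\]
We apply the Cauchy--Schwarz inequality separately on $\Omega$ and on $\Omega^c$:
\[
|\E[X(u)X(v)]|\le Cz\Big(\frac{\rho(u)}z\Big)^{1/\bar H}\sigma(v)+Cz\,\sigma(u).
\]
Now $\rho(u)/z=z/\rho(v)=\sqrt{\rho(u)/\rho(v)}$. Dividing by $\sigma(u)\sigma(v)$ therefore proves \eqref{cov1} with $\gamma=\frac12\min\{1,\,1/\bar H-1\}$.

Next we show that $X(u)$ and $X(v)$ are linearly independent if $u$, $v$ and $v-u$ are nonzero. Suppose that $X(v)=\beta X(u)$. Since $\sigma(v)>0$ and $\sigma(v-u)>0$, we have $\beta\notin\{0,1\}$. For $\mu$-almost every $\xi$,
$e^{i\langle v,\xi\rangle}=1+\beta(e^{i\langle u,\xi\rangle}-1)$.
Taking squared moduli gives $\beta(\beta-1)|e^{i\langle u,\xi\rangle}-1|^2=0$. Hence $\sigma(u)=0$, a contradiction.

To prove \eqref{cov2} we may assume that $u\ne v$ and, by scaling, that $\rho(u)=1$. Stationarity of the increments gives
\[
\det\Cov\big(X(u),X(v)\big)=\sigma^2(u)\,\sigma^2(v-u)\,\big(1-\cor^2(-u,v-u)\big).
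\]
By \eqref{cov1}, there is $L>1$ such that the last factor is at least $1/2$ unless $1/L\le\rho(v-u)\le L$. On the compact set
\[
\{(u,v):\ \rho(u)=1,\ \rho(v)\ge1,\ 1/L\le\rho(v-u)\le L\}
\]
this factor is continuous, and it is positive by linear independence. So it is bounded away from zero. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Lemma \ref{Lsum}.}
(i) A nonzero point of $\Gamma$ has $\rho\ge\delta$, so we may assume $ex\ge\delta$. Then there are at most $C(x/\delta)^d$ points in the sum, and each has weight at most $C(\delta/x)^d$.

(ii) By \eqref{crit}, the measure $\sigma(u)^{-d}du$ is invariant under every $D_c$. Its value on $V_\theta\cap A(x,y)$ is therefore $\Theta_\theta\ln(y/x)$. Cut $[x,y]$ into at most $1+\ln(y/x)$ disjoint intervals with endpoints $x'$ and $zx'$, where $1\le z\le e$. After the dilation $D_{1/x'}$, the sum corresponding to one interval becomes a Riemann sum for $\sigma^{-d}$ over $V_\theta\cap A(1,z)$. Its grid is $D_{\delta/x'}\Z^N$, with $\delta/x'\le1/n$. The boundary of $V_\theta\cap A(1,z)$ has Lebesgue measure zero, so these sums converge to $\Theta_\theta\ln z$, whether or not the endpoints of the interval are included. The convergence is uniform in $z\in[1,e]$, because the sums are monotone in $z$ and the limit is continuous. Adding over the intervals gives (ii).

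(iii) Let $x=\rho(t)\ge\delta$. The points in the sum satisfy $0\le s_1\le x^{1/H_1}$. For $j\ge0$, at most
$C(x/\delta)^{1/H_1}(e^jx/\delta)^{d-1/H_1}$
of them have $e^jx\le\rho(s)<e^{j+1}x$. Each of these has weight at most $C(e^jx/\delta)^{-d}$. The whole sum is thus at most $C\sum_{j\ge0}e^{-j/H_1}$. \hfill$\Box$

\end{document}
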